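\documentclass[a4paper,12pt]{amsproc}

\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}
\usepackage[a4paper,left=27mm,right=27mm,top=27mm,bottom=30mm]{geometry}

\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Llo}{\Lambda_{\mathrm{lo}}}
\newcommand{\Lsh}{\Lambda_{\mathrm{sh}}}
\newcommand{\norm}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\POmega}{P\Omega}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
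\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}

\title[Nonsingular mixed identities]{Nonsingular mixed identities for simple locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mixed identity is nonsingular if it remains a nontrivial word when its constants are deleted. We show that an infinite simple locally finite group has such an identity exactly when it is of Lie type $B_n$, $C_n$, $F_4$, or $G_2$. We also determine the families of finite simple groups having nonsingular mixed identities of bounded length. This disproves a conjecture of Bradford, Ersoy, Schneider, and Thom and an earlier one of Bradford, Schneider, and Thom, and identifies all exceptions to them. Both conjectures hold for words in one variable. Finally, a shortest mixed identity of a simple group of simply laced type over $\FF_q$, twisted or not, has length between $q/8$ and $30q$ in every rank. This completes the conjectured classification of the finite simple groups with mixed identities of bounded length.
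\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A \emph{law} of a group $G$ is a nontrivial element of a free group $\Fr_r$ that evaluates to the identity on all of $G^r$. By a theorem of Jones~\cite{jones}, no law is shared by infinitely many nonabelian finite simple groups. This fails for \emph{mixed identities}, in which elements of $G$ may appear as constants: every alternating group satisfies $[\sigma,x]^{30}$, with $\sigma$ a $3$-cycle. That word becomes trivial when the constant is deleted, and words with this property are called \emph{singular}. Laws are nonsingular, so one may ask whether Jones' theorem extends to all nonsingular mixed identities.

Mixed identities of linear and algebraic groups were investigated by Golubchik--Mikhalev~\cite{gm}, Tomanov~\cite{tomanov}, and Gordeev~\cite{gordeev}. Their work shows that a simple algebraic group has one precisely when it has roots of two lengths. The identities constructed there are singular. Nonsingular mixed identities of symmetric groups and of $\PSL_n(q)$ have to be long~\cite{st,bstnon}, and Marimon and Pinsker~\cite{mp} excluded them for all groups acting with no algebraicity.

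Bradford, Ersoy, Schneider, and Thom~\cite{best} classified the infinite simple locally finite groups having a mixed identity. They proved that all these identities are singular, except possibly for the Lie types $B_n$, $C_n$, $F_4$, and $G_2$, and made the following conjectures \cite[Conjectures~3]{best}. The second goes back to \cite[Conjecture~1]{bstnon}.
\begin{enumerate}
\item[(A)] No infinite simple locally finite group has a nonsingular mixed identity.
\item[(B)] For each $l$, only finitely many nonabelian finite simple groups have a nonsingular mixed identity of length at most $l$.
\end{enumerate}

We show that both fail in every case left open in~\cite{best}. Throughout, the types $B_n$ and $C_n$ have rank $n\geq2$.

\begin{thmintro}\label{thm:A}
An infinite simple locally finite group has a nonsingular mixed identity if and only if it is a simple group of Lie type $B_n$, $C_n$, $F_4$, or $G_2$ over an infinite locally finite field. Each of these groups has such an identity in two variables.
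\end{thmintro}

The finite counterpart reads as follows.

\begin{thmintro}\label{thm:B}
A family of pairwise nonisomorphic nonabelian finite simple groups satisfies nonsingular mixed identities of bounded length if and only if there is $n_0$ such that all but finitely many of its members are among
$$
\POmega_{2n+1}(q),\quad \PSp_{2n}(q)\quad(2\leq n\leq n_0),\qquad F_4(q),\qquad G_2(q).
$$
\end{thmintro}

It is asked in \cite[Question~1]{bstnon} whether a finite group with a nonsingular mixed identity of length $l$ has a law of length bounded in terms of $l$. By Theorem~\ref{thm:B} and Jones' theorem, the groups $\PSp_4(q)$ give a negative answer. The number of variables in Theorem~\ref{thm:A} is optimal:

\begin{thmintro}\label{thm:C}
Statements \textup{(A)} and \textup{(B)} are true for words in which some variable has nonzero exponent sum. In particular, they are true for words in one variable.
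\end{thmintro}

We also consider arbitrary mixed identities of finite simple groups. For the simply laced types over $\FF_q$, the lower bound of \cite[Theorem~2.4]{best} is $\Omega(q)$ with a constant depending on the rank. Bounds uniform in the rank were known for $\PSL_n(q)$, where the shortest length is $\Theta(q)$, and for $\PSU_n(q)$, where it lies between $\Omega(q)$ and $O(q^2)$; see \cite[Theorems~3 and~4]{bstlen}. We find the order of magnitude for all of these types. For Steinberg groups, $q$ denotes the size of the fixed field, so that ${}^2A_{n-1}(q)=\PSU_n(q)\leq\PSL_n(q^2)$.

\begin{thmintro}\label{thm:D}
Let $S$ be a finite simple group of type $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, ${}^2A_n$, ${}^2D_n$, ${}^3D_4$, or ${}^2E_6$ over $\FF_q$. Then the length $l$ of a shortest mixed identity of $S$ satisfies
$$
q/8<l\leq 24q+12.
$$
\end{thmintro}

The groups $\POmega^\pm_{2m}(q)$ with $m,q\to\infty$ were the last open case of \cite[Conjecture~4]{best}, which therefore holds:

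\begin{corintro}\label{cor:E}
A family of pairwise nonisomorphic nonabelian finite simple groups satisfies mixed identities of bounded length if and only if all but finitely many of its members are alternating, of Lie type over fields of bounded size, or of type $B_n$, $C_n$, $F_4$, or $G_2$.
\end{corintro}

Two quantitative questions are not answered here. The length bound in Theorem~\ref{thm:B} comes from a compactness argument and is not explicit in $n_0$. For the Suzuki and Ree groups, we do not know whether the lower bound $\Omega(q^{1/2})$ of~\cite{best} is sharp.

\medskip

The idea behind Theorems~\ref{thm:A} and~\ref{thm:B} is to regard word maps on an algebraic group $\G$ over $K$ as elements of the Chevalley group $\G(K[\G^r])$. When there are two root lengths, the singular word maps form a large subgroup generated by root elements. The group of all word maps modulo this subgroup behaves like an unstable $K_1$-group, and in particular it is solvable. So some nontrivial word without constants induces the same map as a singular word.

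The closest earlier work is on Chevalley groups over rings. Stepanov~\cite{stepsub} described the subgroups of a Chevalley group that contain the elementary group over a subring, for the types $B_n$, $C_n$, $F_4$ with $2$ invertible. The idea of using Gordeev's identity to produce root elements is taken from there. See \cite{bakstep,nuzhinstep} for the types $B_n$, $C_n$ in characteristic two. The nilpotency of $K_1$ is due to Bak~\cite{bak} for linear groups and to Hazrat--Vavilov~\cite{hv} for Chevalley groups. For $B_n$, $C_n$, $F_4$ in odd characteristic, the existence part of Theorem~\ref{thm:A} can also be derived by combining \cite{stepsub} with \cite{hv}; this seems not to have been noticed. To cover $G_2$ and all characteristics, we give a direct proof that uses neither result. Its last part adapts Bak's localization--completion method and Stepanov's universal localization~\cite{stepuni}.

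\medskip

Section~\ref{sec:def} fixes the terminology, states the more precise Theorems~\ref{thm:alg} and~\ref{thm:fin}, and derives the above results from them. Section~\ref{sec:alg} treats algebraic groups and contains the main argument. Section~\ref{sec:fin} treats finite groups.

\section{Definitions}\label{sec:def}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. Let $G$ be a group and let $\Fr_r$ be free on $x_1,\ldots,x_r$. A \emph{word with constants} is an element
$$
w=c_0x_{i(1)}^{\varepsilon(1)}c_1\cdots c_{l-1}x_{i(l)}^{\varepsilon(l)}c_l\in G\ast\Fr_r,\qquad c_j\in G,\quad\varepsilon(j)=\pm1.
$$
Its \emph{length} is the least possible $l$. Its \emph{content} is its image under the homomorphism $G\ast\Fr_r\to\Fr_r$ that kills $G$ and fixes $\Fr_r$. The word is \emph{singular} if its content is trivial, that is, if it lies in the normal closure of $G$. It is a \emph{mixed identity} of $G$ if $w\neq1$ and the word map $w\colon G^r\to G$ has the constant value $1$. A nonsingular mixed identity of $G$ yields one of every quotient of $G$, with the same content and no greater length.

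Define $v_j\in\Fr_2$ by
$$
v_0\coloneqq x_1,\qquad v_{j+1}\coloneqq[[x_1,x_2],v_j].
$$
These words are nontrivial. Indeed, the centralizer of $[x_1,x_2]$ consists of its powers, and $v_j$ lies in the third term of the lower central series for $j\geq1$, which contains no nontrivial such power.

Let $\G$ be a split simply connected simple algebraic group over an infinite field $K$, and put $A_r\coloneqq K[\G^r]$. Then $\G(A_r)$ is the group of $K$-morphisms $\G^r\to\G$. It contains $\G(K)$ and the projections, which we again denote by $x_1,\ldots,x_r$. Set
$$
\Gamma_r\coloneqq\langle\G(K),x_1,\ldots,x_r\rangle\leq\G(A_r),
$$
and let $N_r$ be the normal closure of $\G(K)$ in $\Gamma_r$. So $\Gamma_r$ consists of the word maps with constants in $\G(K)$, and $N_r$ of those induced by singular words.

If $\G$ is not simply laced, let $\nu\in\{2,3\}$ be the ratio of the squared root lengths. Thus $\nu=3$ for $G_2$ and $\nu=2$ otherwise.

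\begin{theorem}\label{thm:alg}
Let $K$ be an infinite perfect field and let $\G$ be split and simply connected of type $B_n$, $C_n$, $F_4$, or $G_2$ over $K$.
\begin{enumerate}[(i)]
\item Put $d=r\dim\G$. For all $y\in\Gamma_r$ and $g_0,\ldots,g_d\in[\Gamma_r,\Gamma_r]$ we have
$$
[g_d,[\ldots[g_1,[g_0,y]]\ldots]]\in N_r.
$$
In particular, $\Gamma_r/N_r$ is nilpotent-by-abelian.
\item The group $\G(K)$ has a mixed identity with content $v_{2\dim\G+1}$.
\item If $\chr K\neq\nu$, then $N_r$ is the elementary subgroup of $\G(K[\G_{\rm ad}^r])$, that is, the subgroup generated by all root elements with coefficients in $K[\G_{\rm ad}^r]$. Here $\G_{\rm ad}$ is the adjoint group.
\end{enumerate}
\end{theorem}

Part~(iii) describes all contents of mixed identities when $\chr K\neq\nu$: they are the words $v\in\Fr_r$ whose word map lies in that elementary subgroup. In the opposite direction we have the following restriction.

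\begin{proposition}\label{prop:content}
Let $\G$ be a simple algebraic group over an algebraically closed field $k$. If $w\in\G(k)\ast\Fr_r$ induces a constant map on $\G(k)^r$, then every variable has exponent sum zero in $w$.
\end{proposition}

\begin{theorem}\label{thm:fin}
Let $\G$ be a simply connected absolutely simple algebraic group over $\FF_q$ such that $S=\G(\FF_q)/Z(\G(\FF_q))$ is simple.
\begin{enumerate}[(i)]
\item If $\G$ has type $B_n$, $C_n$, $F_4$, or $G_2$, then $S$ has a nonsingular mixed identity in two variables whose length is bounded in terms of the type alone. For all large $q$, its content can be taken to be $v_{2\dim\G+1}$.
\item If $\G$ is simply laced, split or not, then every mixed identity of $S$ has length greater than $q/8$, and some mixed identity has length at most $24q+12$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:D} is part~(ii). For the classification statements we also need the following results, and the classification of finite simple groups.

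\begin{theorem}[{\cite[Theorems~1, 6, 2.4(iv), and 5]{best}}]\label{thm:best}
The following hold.
\begin{enumerate}[(i)]
\item An infinite simple locally finite group with a nonsingular mixed identity is of Lie type $B_n$, $C_n$, $F_4$, or $G_2$ over an infinite locally finite field.
\item Nonsingular mixed identities of $\Alt_n$, and of finite simple classical groups of rank $n$, have length $\Omega(\log n/\log\log n)$.
\item Mixed identities of ${}^2B_2(q)$, ${}^2F_4(q)$, and ${}^2G_2(q)$ have length $\Omega(q^{1/2})$.
\item Corollary~\ref{cor:E} holds for every family containing no sequence $\POmega^\pm_{2m_i}(q_i)$ with $m_i\to\infty$ and $q_i\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
One direction is Theorem~\ref{thm:best}(i). Locally finite fields are perfect, so the other follows from Theorem~\ref{thm:alg}(ii) on passing to $\G(K)/Z(\G(K))$.
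\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Finitely many members never matter, since a finite group $S$ satisfies $x^{\norm{S}}$. So the condition is sufficient by Theorem~\ref{thm:fin}(i). Conversely, suppose the family has nonsingular mixed identities of bounded length. By Theorem~\ref{thm:best}(ii), almost all members are of Lie type of bounded rank. By Theorems~\ref{thm:fin}(ii) and~\ref{thm:best}(iii), only finitely many of these have a type other than $B_n$, $C_n$, $F_4$, $G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that (A) fails for such a word. By Theorem~\ref{thm:A}, the group is $\G(K)/Z(\G(K))$ with $\G$ split and $K$ infinite. Lifting the constants gives a word that maps $\G(K)^r$ into the finite centre. As $\G(K)$ is Zariski dense in the connected group $\G$, its word map is constant on $\G(\Kb)^r$. This contradicts Proposition~\ref{prop:content}.

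Suppose that (B) fails for such words. Setting all variables but one equal to $1$, we may assume $r=1$. By Theorem~\ref{thm:B}, we may assume that the groups are the central quotients of $\G(\FF_{q_i})$ for a fixed split type $\G$ and $q_i\to\infty$. We may also assume that the words have the same sequence of exponents. By {\L}o\'s' theorem, we get a word with nonzero exponent sum that maps $\G(K)$ into its centre, where $K$ is a nonprincipal ultraproduct of the $\FF_{q_i}$. This is impossible as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
A family containing a sequence as in Theorem~\ref{thm:best}(iv) satisfies neither side of the equivalence, by Theorem~\ref{thm:D}. All other families are covered by Theorem~\ref{thm:best}(iv).
\end{proof}

\section{Algebraic groups}\label{sec:alg}

Up to Subsection~\ref{subsec:content}, let $K$ and $\G$ be as in Theorem~\ref{thm:alg}. Standard facts on Chevalley groups can be found in~\cite{steinberg}.

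\subsection{Root elements}\label{subsec:roots}

Fix a split maximal torus $\T$ with root system $\Phi$, and Chevalley parametrizations $u_\gamma$ of the root subgroups $U_\gamma$. The group $\G(K)$ is generated by the $u_\gamma(K)$.

An \emph{ordering} is an injective homomorphism $\lambda$ from the character group of $\T$ to $\mathbb{R}$. It determines a set of positive roots and opposite maximal unipotent subgroups $U$ and $U^-$. For a commutative $K$-algebra $R$, each element of $U(R)$ is uniquely a product $\prod_{\lambda(\gamma)>0}u_\gamma(a_\gamma)$, with factors arranged by increasing $\lambda$. We call the $a_\gamma$ its \emph{coordinates}. For $U^-$ we use the ordering $-\lambda$.

For each pair of roots $\gamma\neq\pm\delta$, fix an ordering positive on both. Chevalley's commutator formula then reads
\begin{equation}\label{eq:comm}
[u_\gamma(a),u_\delta(b)]=\prod_{1\leq i,j\leq3}u_{i\gamma+j\delta}(C_{ij}a^ib^j),\qquad C_{ij}\in\mathbb{Z}.
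\end{equation}
We need two facts about the constants. If $\gamma$ is long, $\delta$ is short, and $\langle\gamma,\delta^\vee\rangle=-\nu$, then $C_{1j}=\pm1$ for $1\leq j\leq\nu$. If $\gamma,\delta$ are short and $\gamma+\delta$ is a long root, then the product has a single factor, and $C_{11}=\pm\nu$.

Given any root $\gamma$, choose a root $\xi$ of the other length with $(\gamma,\xi)>0$. Put $n=\langle\gamma,\xi^\vee\rangle$, so $n=\nu$ if $\gamma$ is long and $n=1$ if $\gamma$ is short. The root $\eta=\gamma-n\xi$ has the same length as $\gamma$, and the first fact gives:
\begin{equation}\label{eq:split}
\text{the expansion \eqref{eq:comm} of }[u_\eta(b),u_\xi(a)]\text{ has the factor }u_\gamma(\pm a^nb).
\end{equation}

Since $K$ is perfect, it is generated as a ring by its squares. As $\gamma(\gamma^\vee(t))=t^2$, each root $\gamma$ induces a surjection $\mathbb{Z}[\T(K)]\to K$.

\begin{lemma}\label{lem:coord}
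Let $H\leq\G(R)$ be normalized by $\T(K)$. If an element of $H\cap U(R)$ has coordinates $a_\gamma$, then $u_\gamma(a_\gamma)\in H$ for all $\gamma$.
\end{lemma}

\begin{proof}
List the positive roots increasingly as $\gamma_1,\gamma_2,\ldots$ The groups $U_j=\prod_{k\geq j}U_{\gamma_k}(R)$ form a central series of $U(R)$. It suffices to show that if $H$ meets $u_{\gamma_i}(a)U_j$ for some $j>i$, then it meets $u_{\gamma_i}(a)U_{j+1}$. For then the first factor of the given element lies in $H$, and we can remove it and continue.

The group $U_{\gamma_i}(R)U_j/U_{j+1}$ is the $\mathbb{Z}[\T(K)]$-module $R\oplus R$, with action given by $\gamma_i$ and $\gamma_j$. The elements of $H$ in $U_{\gamma_i}(R)U_j$ map onto a submodule. The kernels of the two surjections $\mathbb{Z}[\T(K)]\to K$ are maximal ideals. They are distinct, because $K$ is infinite and so $\gamma_i(t)=1\neq\gamma_j(t)$ for some $t\in\T(K)$. Hence some element of $\mathbb{Z}[\T(K)]$ acts as the projection onto the first summand.
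\end{proof}

\subsection{Small constants}\label{subsec:small}

In this subsection, subgroups are taken in $\G(\Kb)$. A \emph{long root subgroup} is a conjugate of $U_\gamma$ with $\gamma$ long. Its normalizer is parabolic. By the Bruhat decomposition, any pair $(X,Y)$ of long root subgroups is conjugate to a pair $(U_\gamma,U_\delta)$. There are thus three possibilities:
\begin{itemize}
\item $X$ and $Y$ commute;
\item $\gamma+\delta\in\Phi$, and $[X,Y]$ is a long root subgroup, central in $\langle X,Y\rangle$;
\item $\delta=-\gamma$, and $\langle X,Y\rangle\cong\SL_2(\Kb)$. In this case we call $X$ and $Y$ \emph{opposite}.
\end{itemize}

Fix a long root $\alpha$ and a short root $\beta$ with $\langle\alpha,\beta^\vee\rangle=-\nu$. Part~(a) of the next lemma is the mechanism behind Gordeev's identities \cite[Theorem~3]{gordeev}. We prove it in the form we need.

\begin{lemma}\label{lem:small}
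There is $c\in\G(K)$ with the following properties.
\begin{enumerate}[(a)]
\item For every long root subgroup $X$, the groups $X$ and $X^c$ are not opposite. If $\nu=2$, they commute.
\item There is $g\in\G(\Kb)$ such that $c^g$ conjugates $U_\alpha$ onto $U_{\alpha+\nu\beta}$.
\end{enumerate}
If $\chr K=\nu$, one can take $c=u_\beta(1)$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\chr K=\nu$.} Put $c=u_\beta(1)$. The root subgroup of the highest short root is central in $U$, because the relevant constants $\pm\nu$ vanish. So the normalizer of $U_\beta$ is parabolic, and each pair $(X,U_\beta)$ is conjugate to some $(U_\gamma,U_\delta)$ with $\gamma$ long and $\delta$ short. The group $\langle U_\gamma,U_\delta\rangle$ is unipotent, so $X$ and $X^c$ are not opposite. If $\nu=2$, then the conjugates of $U_\gamma$ under $U_\delta$ equal $U_\gamma$ or lie in $U_\gamma U_{\gamma+\delta}U_{\gamma+2\delta}$. Hence they commute with $U_\gamma$.

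\emph{Case 2: $\nu=2\neq\chr K$.} For $C_n$ take $c=\alpha^\vee(-1)$, and for $F_4$ take $c=\beta^\vee(-1)$. For $B_n$ take a lift of $-r_v$ to the spin group, where $r_v$ is the reflection in a vector $v$ chosen so that $-r_v$ has trivial spinor norm. Such a $v$ exists because a split quadratic form represents every scalar. In each case $c$ is conjugate to an element of $\T(\Kb)$ on which all long roots are trivial and $\beta$ is not. Twice a short root is a sum of two long roots, so $c^2$ is central. Hence $c$ interchanges $X$ and $X^c$.

Suppose that $X$ and $X^c$ do not commute. We claim that $c$ normalizes some long root subgroup $Y$ without centralizing it. If $X$ and $X^c$ are not opposite, take $Y=[X,X^c]$; here $c$ inverts $[a,a^c]$ for all $a\in X$. If they are opposite, $c$ acts on $\langle X,X^c\rangle$ as an involution of $\PGL_2(\Kb)$. This involution is semisimple and so inverts a root subgroup $Y$, proving the claim. But the semisimple element $c$ lies in a maximal torus of the parabolic normalizer of $Y$. So it acts on $Y$ by the value of a long root, which is $1$. This is a contradiction.

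\emph{Case 3: $\nu=3\neq\chr K$.} Let $c$ be the image of $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ in $\langle U_\beta,U_{-\beta}\rangle$. It is conjugate to $\beta^\vee(\omega)$, where $\omega$ is a primitive cube root of unity. This element generates the centre of the subgroup $\SL_3$ belonging to the long roots, and $\beta$ is nontrivial on it.

Realize $\G(\Kb)$ as the automorphism group of Zorn's vector matrix algebra. Let $V$ be the space of its elements of trace zero,
$$
a=\begin{pmatrix}a_0&a_1\\a_2&-a_0\end{pmatrix},\qquad a_0\in\Kb,\quad a_1,a_2\in\Kb^3.
$$
The invariant bilinear form on $V$ is $f(a,b)=-2a_0b_0-a_1\cdot b_2-a_2\cdot b_1$. We may assume that $c$ multiplies $a_0,a_1,a_2$ by $1,\omega,\omega^2$. For a long root subgroup $X$, the space $[V,X]$ is a plane on which the multiplication vanishes. For opposite subgroups, $f$ pairs the two planes nondegenerately. Both statements can be read off from the elementary matrices in $\SL_3$.

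For $a,b\in[V,X]$, the diagonal entries of $ab=0$ give $a_1\cdot b_2=a_2\cdot b_1=-a_0b_0$. Therefore
$$
f(ca,b)=(-2+\omega+\omega^2)a_0b_0=-3a_0b_0.
$$
This pairing has rank at most one, so $X$ and $X^c$ are not opposite.

It remains to prove (b). The stabilizer of $U_\alpha$ in $L=\langle\T,U_\beta,U_{-\beta}\rangle$ is the Borel subgroup $\T U_{-\beta}$. So $L$ acts on the $L$-conjugates of $U_\alpha$ as on a projective line, and in particular $2$-transitively. The group $U_{\alpha+\nu\beta}$ is a second point of this line. In all three cases, some conjugate of $c$ lies in $L$ and acts nontrivially on the line. A further conjugate therefore moves the first point to the second.
\end{proof}

\subsection{Word maps into root subgroups}\label{subsec:lambda}

For $\gamma\in\Phi$ put
$$
\Lambda_{\gamma,r}\coloneqq\{a\in A_r\mid u_\gamma(a)\in N_r\}.
$$
We drop the index $r$ when it is fixed. A tuple $(g_1,\ldots,g_r)\in\Gamma_{r'}^r$ is a morphism $\G^{r'}\to\G^r$, and we call composition with it a \emph{substitution}. A substitution maps $\Gamma_r$ into $\Gamma_{r'}$ and $N_r$ into $N_{r'}$, hence $\Lambda_{\gamma,r}$ into $\Lambda_{\gamma,r'}$. Left and right translations by $\G(K)^r$ are examples.

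\begin{lemma}\label{lem:carpet}
The following hold.
\begin{enumerate}[(i)]
\item $\Lambda_\gamma$ is a $K$-subspace of $A$ containing $1$. It depends only on the length of $\gamma$, and we write $\Llo$ and $\Lsh$ for the two spaces.
\item If $a\in\Lambda_\gamma$ and $b\in\Lambda_\delta$ in \eqref{eq:comm}, then $C_{ij}a^ib^j\in\Lambda_{i\gamma+j\delta}$.
\item $\Llo\Lsh\subseteq\Lsh$, and in particular $\Llo\subseteq\Lsh$. Moreover, $a^\nu\Lambda_\gamma\subseteq\Lambda_\gamma$ for all $a\in\Lsh$ and $\gamma\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N$ contains $\G(K)$. Conjugating by $\T(K)$ and by representatives of the Weyl group gives (i). Lemma~\ref{lem:coord} gives (ii). By (ii) and \eqref{eq:split}, we have $\Llo\Lsh\subseteq\Lsh$ and $a^\nu\Llo\subseteq\Llo$ for $a\in\Lsh$. In particular $a^\nu\in\Llo$, so $a^\nu\Lsh\subseteq\Lsh$ as well.
\end{proof}

For $\varphi\in A_1$, let $(\partial_\gamma\varphi)(g)$ be the coefficient of $\tau$ in $\varphi(gu_\gamma(\tau))$. The next lemma is the only place where the small constant is used.

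\begin{lemma}\label{lem:deriv}
For every root $\gamma$ there is $\varphi\in\Lambda_{\gamma,1}$ with $\partial_\gamma\varphi\neq0$.
\end{lemma}

\begin{proof}
We may translate by representatives of the Weyl group. So it is enough to find, for each length, a function in the corresponding space that is not killed by $\partial_{\gamma'}$ for some root $\gamma'$ of that length.

\emph{Long roots.} Take $c$ and $g$ from Lemma~\ref{lem:small}, and put
$$
\delta=\alpha+\nu\beta,\qquad u=u_\alpha(1),\qquad y(x)=u^{c^x},\qquad h=u_{-\delta}(\tau).
$$
Then $y(g)=u_\delta(a)$ with $a\in\Kb^\times$. As $h$ centralizes $u$, we have $y(gh)=y(g)^h$. Let $P$ be the normalizer of $U_\alpha$. Its unipotent radical $Q$ is the product of the $U_\gamma$ with $(\gamma,\alpha)>0$. Choose an ordering $\lambda$ close to the form $(\,\cdot\,,\alpha)$, so that $Q\leq U$. If $\nu=2$, then $(\delta,\alpha)=0$ and we also arrange that $\lambda(\delta)>0$.

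Let $\nu=2$. By Lemma~\ref{lem:small}(a), $y$ takes values in $P$. So the singular word
$$
z(x)\coloneqq u_{-\beta}(1)^{y(x)}
$$
takes values in $Q$. Since $h$ centralizes $u_{-\beta}(1)$, two applications of \eqref{eq:comm} give
\begin{equation}\label{eq:z2}
\begin{aligned}
z(gh)&=\bigl(u_{-\beta}(1)\,u_{\alpha+\beta}(\pm a)\,u_\alpha(\pm a)\bigr)^h\\
&=u_{-\beta}(1\pm a\tau)\,u_{\alpha+\beta}(\pm a)\,u_\alpha(\pm a\pm a^2\tau).
\end{aligned}
\end{equation}
The factors are in increasing order.

Let $\nu=3$. By Lemma~\ref{lem:small}(a), $U_\alpha$ is never opposite to its conjugate under $c^x$. So the singular word
$$
z(x)\coloneqq[u,y(x)]
$$
takes values in $Q$. Here
\begin{equation}\label{eq:z3}
z(gh)=u_{\alpha+\delta}(\pm a)^h=u_{\alpha+\delta}(\pm a)\,u_\alpha(\pm a\tau),
\end{equation}
and the two factors commute.

In both cases $z\in N_1\cap U(A_1)$. By Lemma~\ref{lem:coord}, the $\alpha$-coordinate $\varphi$ of $z$ lies in $\Llo$. The formulas show that $(\partial_{-\delta}\varphi)(g)\neq0$.

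\emph{Short roots, $\chr K\neq\nu$.} The same $\varphi$ lies in $\Lsh$. The long root $-\delta$ is a sum of short roots $\gamma,\gamma'$, and $[\partial_\gamma,\partial_{\gamma'}]=\pm\nu\partial_{-\delta}$. So $\partial_\gamma$ or $\partial_{\gamma'}$ does not kill $\varphi$.

\emph{Short roots, $\chr K=\nu=p$.} Let $\G^\vee$ be the split simply connected group with the dual root system. We use the special isogeny \cite[\S10, Theorem~28]{steinberg}. This is a group isomorphism $\pi\colon\G^\vee(\Kb)\to\G(\Kb)$ such that
$$
\pi(u_\gamma(t))=\begin{cases}u_{\gamma^\vee}(\pm t)&\text{if $\gamma$ is long},\\ u_{\gamma^\vee}(\pm t^p)&\text{if $\gamma$ is short}.\end{cases}
$$
Carry out the construction for long roots in $\G^\vee$. The constants of $z$ lie in $\G^\vee(\FF_p)$. Applying $\pi$ to them gives a singular word $z'$ with constants in $\G(\FF_p)$, and $z'\circ\pi=\pi\circ z$. So $z'$ takes values in $\pi(U)$, which is the unipotent group of an ordering for $\G$. Its $\alpha^\vee$-coordinate $\varphi'$ lies in $\Lsh$ by Lemma~\ref{lem:coord}.

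In characteristic $\nu$ the factors in \eqref{eq:z2} commute, as do those in \eqref{eq:z3}, so their order does not matter. Applying $\pi$ to these formulas shows that $\varphi'(\pi(g)u_{-\delta^\vee}(\tau))$ has degree exactly one in $\tau$. Since $\delta^\vee$ is short, we are done.
\end{proof}

For each root $\gamma$, fix $\varphi$ as in Lemma~\ref{lem:deriv}. Its right translates span a finite-dimensional $\G$-module $V_\gamma$. Let $\rho_\gamma$ be the corresponding representation, written in a basis of weight vectors over $K$. It has two properties.
\begin{enumerate}
\item[(R1)] For $g\in\Gamma_r$, all entries of $\rho_\gamma(g)$ lie in $\Lambda_{\gamma,r}$.
\item[(R2)] Some entry of $\rho_\gamma(u_\gamma(\tau))$ equals $\kappa\tau$ with $\kappa\in K^\times$.
\end{enumerate}
For (R1), note that the matrix coefficients are linear combinations of the functions $\varphi(hxh')$ with $h,h'\in\G(K)$, and substitute $g$ for $x$. For (R2), write $\rho_\gamma(u_\gamma(\tau))=\sum_j\tau^je_j$. Then $e_j$ raises weights by $j\gamma$, and $e_1\varphi=\partial_\gamma\varphi\neq0$.

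Let $B_r\subseteq A_r$ be the $K$-algebra generated by the $a^\nu$ with $a\in\Lsh$. Substitutions map $B_r$ into $B_{r'}$.

\begin{lemma}\label{lem:finite}
The ring $B$ is Noetherian, and $A$ and all $\Lambda_\gamma$ are finitely generated $B$-modules.
\end{lemma}

\begin{proof}
Let $\gamma$ be short. The representation $\rho_\gamma$ is nontrivial, so it is an isogeny onto a closed subgroup of $\SL(V_\gamma)$. Hence $\rho_\gamma\colon\G\to\End(V_\gamma)$ is a finite morphism. So $A$ is integral over the algebra generated by the entries of $\rho_\gamma(x_1),\ldots,\rho_\gamma(x_r)$. By (R1), the $\nu$-th powers of these entries lie in $B$. Thus $A$ is finite over $B$, and $B$ is Noetherian by the Artin--Tate lemma. The $\Lambda_\gamma$ are $B$-submodules of $A$ by Lemma~\ref{lem:carpet}(iii).
\end{proof}

\subsection{Localization}\label{subsec:loc}

Let $F_0\subseteq F$ be the fields of fractions of the domains $B\subseteq A$. Then $F=F_0A$ is finite over $F_0$. For a family $\mathfrak{a}=(\mathfrak{a}_\gamma)_{\gamma\in\Phi}$ of subsets of $F$, let $E(\mathfrak{a})\leq\G(F)$ be generated by the $u_\gamma(a)$ with $a\in\mathfrak{a}_\gamma$. Write $\Lambda=(\Lambda_\gamma)_{\gamma\in\Phi}$. For $0\neq s\in B$ put
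\begin{align*}
E_s&\coloneqq E(\Lambda[1/s]),\\
T_s&\coloneqq\{t\in\T(A[1/s])\mid\gamma(t)\Lambda_\gamma[1/s]=\Lambda_\gamma[1/s]\text{ for all }\gamma\in\Phi\}.
\end{align*}
The group $E_s$ contains $\G(K)$ and is normalized by $T_s$.

\begin{definition}
A nonzero element $s\in B$ is \emph{good} if $\Gamma\leq E_sT_s$.
\end{definition}

If $s$ is good, then $[\Gamma,\Gamma]\leq E_s$, since $T_s$ is abelian.

\begin{proposition}\label{prop:good}
Given finitely many prime ideals of $A$, there is a good element lying in none of them. The good elements generate the unit ideal of $B$.
\end{proposition}

\begin{proof}
We first find one good element. Fix an ordering $\lambda$ and let $x$ be one of $x_1,\ldots,x_r$. As a generic point of $\G$, it lies in the big cell:
$$
x=v^-tv^+,\qquad v^-\in U^-(F),\quad t\in\T(F),\quad v^+\in U(F).
$$
Fix a root $\gamma$ and put $\rho=\rho_\gamma$ and $M=\End(V_\gamma)\otimes_KF$. Let $D\subseteq M$ be the $F_0$-span of $\rho(\Gamma)$. This is a finite-dimensional $F_0$-algebra, so
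$$
H\coloneqq\{g\in\G(F)\mid\rho(g)\in D\}
$$
is a group containing $\Gamma$. By (R1), matrices in $D$ have entries in $F_0\Lambda_\gamma$. So (R2) gives
\begin{equation}\label{eq:detect}
u_\gamma(a)\in H\quad\Longrightarrow\quad a\in F_0\Lambda_\gamma.
\end{equation}

We claim that $v^-,t,v^+\in H$. (This is an elementary instance of the open cell decomposition in \cite[Proposition~2.1.8]{cgp}.) Decompose $M=M_-\oplus M_0\oplus M_+$ according to the sign of $\lambda$ on the weights of $\T$ acting by conjugation. As $D$ is stable under $\T(K)$ and $K$ is infinite, $D=D_-\oplus D_0\oplus D_+$ accordingly. Consider the $F_0$-linear map
$$
\theta\colon M_-\to M_-,\qquad m\mapsto(m\rho(x))_-.
$$
It is injective. Indeed, if $\theta(m)=0$, then $m\rho(v^-)=m\rho(x)\rho(tv^+)^{-1}$ lies both in $M_-$ and in $M_0\oplus M_+$, so $m=0$. As $\theta$ preserves the finite-dimensional space $D_-$, it maps $D_-$ onto itself. The element $m=\rho(v^-)^{-1}-1$ of $M_-$ satisfies $\theta(m)=-\rho(x)_-\in D_-$. Hence $m\in D_-$, and so $v^-\in H$. Now $\rho(tv^+)\in D$, and its component in $M_0$ is $\rho(t)$. This proves the claim.

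By Lemma~\ref{lem:coord} and \eqref{eq:detect}, the $\gamma$-coordinate of $v^+$ or $v^-$ lies in $F_0\Lambda_\gamma$. For $a\in\Lambda_\gamma$, the group $H$ contains $u_\gamma(a)$ and its conjugates under $t^{\pm1}$. So \eqref{eq:detect} also gives $\gamma(t)^{\pm1}\Lambda_\gamma\subseteq F_0\Lambda_\gamma$. All this holds for every $\gamma$ and every $x_i$, and the $\Lambda_\gamma$ are finitely generated over $B$. A common denominator $s\in B$ therefore gives $v^\pm\in E_s$ and $t\in T_s$ for every $x_i$. This $s$ is good.

Right translation by $h\in\G(K)^r$ is an automorphism of $A$ that preserves $\Gamma$, $B$, and the $\Lambda_\gamma$. So all these translates of $s$ are good. Given finitely many primes, choose a point $p_j\in\G(\Kb)^r$ on the zero set of each. The conditions $s(p_jh)\neq0$ define a nonempty open subset of $\G^r$, which contains some $h\in\G(K)^r$. This proves the first assertion. The second follows, because every maximal ideal of $B$ lies below a prime of $A$.
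\end{proof}

The next two lemmas are versions, for the family $\Lambda$, of standard tools for elementary groups over rings; compare \cite{taddei,hv}.

\begin{lemma}\label{lem:conj}
Let $s,s'\in B$ be nonzero and put $\Lambda'=\Lambda[1/s']$. For all $h\in E_sT_s$ and $m\geq0$, we have
$$
hE(s^k\Lambda')h^{-1}\leq E(s^m\Lambda')\qquad\text{for all large }k.
$$
\end{lemma}

\begin{proof}
The elements $h$ having this property for every $m$ are closed under products. If $h\in T_s$, then $\gamma(h)\Lambda_\gamma\subseteq s^{-j}\Lambda_\gamma$ for some $j$ by finite generation, and the assertion follows. So let $h=u_\delta(a/s^j)$ with $a\in\Lambda_\delta$, and put $k_1=m+3j$.

For $\gamma\neq-\delta$, formula~\eqref{eq:comm} and Lemma~\ref{lem:carpet}(ii) show that $h$ conjugates $u_\gamma(s^{k_1}\Lambda'_\gamma)$ into $E(s^m\Lambda')$. For $\gamma=-\delta$ and $b\in\Lambda'_\gamma$, take $\xi,\eta,n$ as in \eqref{eq:split} and expand
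$$
[u_\eta(s^{(4-n)k_1}b),\,u_\xi(s^{k_1})].
$$
This expresses $u_\gamma(\pm s^{4k_1}b)$ as a product of elements of the groups $u_{\gamma'}(s^{k_1}\Lambda'_{\gamma'})$ with $\gamma'\neq\gamma$. These have already been treated, so every $k\geq4k_1$ works.
\end{proof}

\begin{lemma}\label{lem:normal}
The group $\Gamma$ normalizes $E_{s'}$ for every nonzero $s'\in B$. In particular, $N=E(\Lambda)$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$, and choose good elements $s_1,\ldots,s_n$ generating the unit ideal of $B$. By Lemma~\ref{lem:conj}, there is $k$ with $gE(s_i^k\Lambda[1/s'])g^{-1}\leq E_{s'}$ for all $i$. Write $1=\sum_ib_is_i^k$ with $b_i\in B$. For $a\in\Lambda_\gamma[1/s']$ we have $u_\gamma(a)=\prod_iu_\gamma(s_i^kb_ia)$, so $gu_\gamma(a)g^{-1}\in E_{s'}$.

For $s'=1$, the group $E(\Lambda)\leq N$ is thus normal in $\Gamma$. It contains $\G(K)$, so it equals $N$.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:alg}}\label{subsec:nilp}

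For an ideal $J$ of $A$, let $\Gamma(J)$ be the kernel of $\Gamma\to\G(A/J)$. Following Bak~\cite{bak}, we filter $\Gamma$ by dimension. For $d\geq-1$ put
$$
\Gamma^{(d)}\coloneqq\bigcap_{\dim A/J\leq d}N\,\Gamma(J),
$$
where the zero ring has dimension $-1$. Then $\Gamma^{(-1)}=\Gamma$ and $\Gamma^{(\dim A)}=N$.

\begin{proposition}\label{prop:step}
If $d\geq0$, $g\in[\Gamma,\Gamma]$, and $y\in\Gamma^{(d-1)}$, then $[g,y]\in\Gamma^{(d)}$.
\end{proposition}

\begin{proof}
Let $J$ be an ideal such that $\overline{A}=A/J$ has dimension at most $d$. By Proposition~\ref{prop:good}, there is a good $s$ lying in no minimal prime of $J$. Then $\dim A/(J+s^kA)\leq d-1$ for all $k\geq1$. So for each $k$ there is
$$
y_k\in Ny\cap\Gamma(J+s^kA).
$$
As $[g,y]\equiv[g,y_k]$ modulo $N$, it suffices to show that $[g,y_k]\in N\Gamma(J)$ for one $k$.

\emph{Step 1: a formula independent of $k$.} Adjoin a variable $x_{r+1}$, and regard $A=A_r$ as a subring of $A_{r+1}$. We have $g\in E_s$. By Lemma~\ref{lem:normal} for $r+1$ variables,
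$$
[g,x_{r+1}]=\prod_{i=1}^nu_{\gamma_i}(a_i),\qquad a_i\in\Lambda_{\gamma_i,r+1}[1/s].
$$
Let $a_i^0\in\Lambda_{\gamma_i,r}[1/s]$ arise from $a_i$ by the substitution $x_{r+1}\mapsto1$. For some $j$ we can write $a_i=a_i^0+s^{-j}b_i$, where $b_i\in\Lambda_{\gamma_i,r+1}$ vanishes under this substitution. Put $h_i=u_{\gamma_1}(a_1^0)\cdots u_{\gamma_i}(a_i^0)\in E_s$. Since $h_n=[g,1]=1$, we obtain
\begin{equation}\label{eq:univ}
[g,x_{r+1}]=\prod_{i=1}^nh_i\,u_{\gamma_i}(s^{-j}b_i)\,h_i^{-1}.
\end{equation}

\emph{Step 2: substituting $y_k$.} The substitution $x_{r+1}\mapsto y_k$ sends $b_i$ to an element of $\Lambda_{\gamma_i}$. This element lies in $J+s^kA$, because $y_k$ is trivial modulo that ideal. Let $\overline{\Lambda}_\gamma$ be the image of $\Lambda_\gamma$ in the finite $B$-module $\overline{A}$. By the Artin--Rees lemma, there is $k_0$ such that
$$
\overline{\Lambda}_\gamma\cap s^k\overline{A}\subseteq s^{k-k_0}\overline{\Lambda}_\gamma\qquad\text{for all }k\geq k_0\text{ and }\gamma\in\Phi.
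$$
So the image of $b_i$ is congruent modulo $J$ to $s^{k-k_0}b_{i,k}$ for some $b_{i,k}\in\Lambda_{\gamma_i}$. Put
$$
e_k\coloneqq\prod_{i=1}^nh_i\,u_{\gamma_i}(s^{k-k_0-j}b_{i,k})\,h_i^{-1}.
$$
By \eqref{eq:univ}, the elements $e_k$ and $[g,y_k]$ have the same image in $\G(\overline{A}[1/s])$.

\emph{Step 3: removing the denominator.} Choose $m$ such that $s^m$ annihilates all $s$-power torsion of the Noetherian ring $\overline{A}$. Then
$$
\overline{A}\longrightarrow\overline{A}[1/s]\times\overline{A}/s^m\overline{A}
$$
is injective. The $h_i$, $j$, and $k_0$ do not depend on $k$. So by Lemma~\ref{lem:conj} with $s'=1$, there is $k\geq m$ with $e_k\in E(s^m\Lambda)\leq N$. Both $e_k$ and $[g,y_k]$ are then trivial in $\G(\overline{A}/s^m\overline{A})$. Hence they agree in $\G(\overline{A})$, which means that $[g,y_k]\in N\Gamma(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
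Since $\dim A_r=r\dim\G$, part~(i) follows by applying Proposition~\ref{prop:step} repeatedly.

For (ii), put $v=v_{2\dim\G+1}$. By (i), the word map of $v$ lies in $N_2$. So it coincides with the word map of a singular word $w\in\G(K)\ast\Fr_2$. Then $vw^{-1}$ is a mixed identity with content $v\neq1$.

For (iii), let $\chr K\neq\nu$. Lemma~\ref{lem:carpet}(ii), for two short roots with long sum, gives $\Lsh\Lsh\subseteq\Llo$. Together with Lemma~\ref{lem:carpet}(iii), this shows that $R\coloneqq\Llo=\Lsh$ is a ring containing $B$. By Lemma~\ref{lem:normal}, it remains to see that $R=K[\G_{\rm ad}^r]$.

A singular word is a product of conjugates of constants, so its word map factors through $\G_{\rm ad}^r$. This gives $R\subseteq K[\G_{\rm ad}^r]$. Conversely, let $s$ be good. For $t\in T_s$, all $\gamma(t)$ lie in $R[1/s]$. So the entries of $\Ad(x_i)$ in a Chevalley basis lie in $R[1/s]$. As the good elements generate the unit ideal of $B$, these entries lie in $R$. They generate $K[\G_{\rm ad}^r]$, because $\Ad$ is a closed immersion of $\G_{\rm ad}$ into the special linear group of the Lie algebra.
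\end{proof}

\subsection{Exponent sums}\label{subsec:content}

The following is a cohomological form of the degree argument of Gerstenhaber and Rothaus~\cite{gr}.

\begin{proof}[Proof of Proposition~\ref{prop:content}]
Setting all variables but one equal to $1$, we may assume $r=1$. Let $m$ be the exponent sum of $w$, and let $\ell$ be a prime invertible in $k$. Recall that the \'etale cohomology group $H^3(\G,\mathbb{Q}_\ell)$ is nonzero. Choose a nonzero class $\zeta$ of least positive degree. By the K\"unneth formula, its pullback under the multiplication map is $\zeta\otimes1+1\otimes\zeta$. So $f\mapsto f^*\zeta$ is a homomorphism on the group of morphisms $\G\to\G$ under pointwise multiplication. It kills constant maps and sends the identity map to $\zeta$. Hence $0=w^*\zeta=m\zeta$, and $m=0$.
\end{proof}

\section{Finite groups of Lie type}\label{sec:fin}

\subsection{The non-simply-laced case}

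\begin{proof}[Proof of Theorem~\ref{thm:fin}(i)]
Groups of these types over finite fields are split. Fix the type, regard $\G$ as a Chevalley group scheme over $\mathbb{Z}$, and put $v=v_{2\dim\G+1}$. We claim that for some $L$ and all $q>L$, the group $\G(\FF_q)$ has a mixed identity with content $v$ and length at most $L$.

Otherwise, for each $i$ there is $q_i>i$ such that $\G(\FF_{q_i})$ has no such identity of length at most $i$. A nonprincipal ultraproduct $K$ of the fields $\FF_{q_i}$ is infinite and perfect, and $\G(K)$ is the ultraproduct of the groups $\G(\FF_{q_i})$. By Theorem~\ref{thm:alg}(ii), $\G(K)$ has a mixed identity $w$ with content $v$. The existence of constants that make a given sequence of variables and exponents into an identity is a first-order property. By {\L}o\'s' theorem, infinitely many $\G(\FF_{q_i})$ have a mixed identity with content $v$ and length at most that of $w$. This contradiction proves the claim.

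These identities descend to $S$. For the finitely many $q\leq L$, use $x_1^{\norm{S}}$.
\end{proof}

\subsection{The simply laced case}

Let $\G$ and $S$ be as in Theorem~\ref{thm:fin}(ii), let $p$ be the characteristic, and put $k=\overline{\FF}_q$. Choose a Borel subgroup and a maximal torus in it, both defined over $\FF_q$. Now let $\alpha$ denote the highest root. It is fixed by the Frobenius map. So the following are defined over $\FF_q$: the coroot $\alpha^\vee$, the group $U_\alpha$, its normalizer $P$, and the unipotent radical $Q^-$ of the opposite parabolic subgroup. We choose the parametrization $u_\alpha$ over $\FF_q$.

Let $V$ be the irreducible $\G(k)$-module of highest weight $\alpha$. The centre acts trivially on $V$. The weights of $V$ are roots or zero, so the weights of $\alpha^\vee$ on $V$ lie between $-2$ and $2$. Let $e\in V$ and $f\in V^*$ be highest weight vectors. We use two known results.

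\begin{lemma}[{\cite[Lemma~1]{gordeev}; see \cite[Lemma~4.9(i) and Remark~4.10]{best}}]\label{lem:gordeev}
If $c\in\G(k)$ is not central, then $g\mapsto f(g^{-1}cge)$ is not identically zero on $\G(k)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~2.2]{bstlen}}]\label{lem:onevar}
If a finite group $S$ has a mixed identity of length $l\leq\norm{S}$, then it has one of the form $c_0x^{\varepsilon(1)}c_1\cdots c_{l-1}x^{\varepsilon(l)}c_l$ with $c_1,\ldots,c_{l-1}\neq1$.
\end{lemma}

The lower bound uses the leading coefficient argument of \cite{gm,bstlen} and \cite[Appendix~A]{best}. Uniformity in the rank comes from conjugating only by elements of $Q^-$, on which all relevant polynomials have bounded degree.

\begin{proof}[Proof of Theorem~\ref{thm:fin}(ii)]
\emph{Lower bound.} Suppose that $S$ has a mixed identity of length $l\leq q/8$. By Lemma~\ref{lem:onevar}, there are noncentral $c_1,\ldots,c_{l-1}\in\G(\FF_q)$ such that
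$$
w(x)=x^{\varepsilon(1)}c_1\cdots c_{l-1}x^{\varepsilon(l)}
$$
acts on $V$ by the same operator for all $x\in\G(\FF_q)$.

Put $m_j(g)=f(g^{-1}c_jge)$. The group $P$ stabilizes the lines $ke$ and $kf$, and $Q^-P$ is dense in $\G$. So by Lemma~\ref{lem:gordeev}, each $m_j$ is nonzero on $Q^-$.

The cocharacter $\alpha^\vee$, taken with the appropriate sign, defines a nonnegative grading of the smooth algebra $\FF_q[Q^-]$ whose part of degree zero is $\FF_q$. This algebra is therefore a polynomial ring in homogeneous generators of positive degree. In a weight basis of $V$, the matrix entries of $g$ and $g^{-1}$, for $g\in Q^-$, are homogeneous of degree at most $4$. Hence $m_1\cdots m_{l-1}$ is a nonzero polynomial over $k$ in these generators, of total degree at most $8(l-1)<q$. So there is $g\in Q^-(\FF_q)$ with $m_j(g)\neq0$ for all $j$.

On $V$ we have $u_\alpha(\tau)=1+\tau e_1+\tau^2e_2$, where $e_2(v)=\kappa f(v)e$ for some $\kappa\neq0$. Thus $w(gu_\alpha(\tau)g^{-1})$ acts by a polynomial in $\tau$ of degree at most $2l$. Its coefficient of $\tau^{2l}$ is
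$$
\kappa^{l-1}m_1(g)\cdots m_{l-1}(g)\,ge_2g^{-1}\neq0.
$$
As $0<2l<q$, this polynomial is not constant on $\FF_q$, a contradiction.

\emph{Upper bound.} Put $u=u_\alpha(1)$ and $y=uu^{x_1}$, a word of length two. Let $x_1$ take a value in $\G(\FF_q)$, and recall the three possibilities for a pair of long root subgroups from Subsection~\ref{subsec:small}, which hold equally in the simply laced case. If $U_\alpha$ and $U_\alpha^{x_1}$ are opposite, they generate a subgroup $\SL_2$ defined over $\FF_q$. Then $y$ lies in a copy of $\SL_2(q)$, and its order divides $q-1$, $q+1$, or $2p$. Otherwise $\langle u,u^{x_1}\rangle$ has nilpotency class at most two and is generated by elements of order $p$, so $y^{2p}=1$. In all cases the word
$$
\bigl[\,[y^{q-1},(y^{q+1})^{x_2}],\,(y^{2q})^{x_3}\bigr]
$$
vanishes. It is nontrivial in $S\ast\Fr_3$, because $y$, $x_2$, $x_3$ freely generate a free subgroup. Its length is at most $2\bigl((8q+4)+(4q+2)\bigr)=24q+12$.
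\end{proof}

\end{document}
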